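\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\def\P{\mathbf P}
\def\F{\mathbf F}
\def\Car{\mathbf C}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\div{{\rm div}}
\def\Fr{{\rm Fr}}
\def\im{{\rm im}\,}

\begin{document}

\title[Common subcovers]{Common subcovers of plane curves and the
Suzuki and Ree curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the genus of a curve which is covered both by a non-singular
plane curve and by a Suzuki or Ree curve. The Suzuki curve over $\F_q$
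has genus of order $q^{3/2}$, and such a common subcover has genus
$O(q)$. For the Ree curve the two orders are $q^{5/2}$ and $q^2$. The
plane curve is arbitrary, and the coverings need not be Galois,
separable, or defined over a prescribed field. Hence the maximal curves
which arise as quotients of the Suzuki and Ree curves by small groups
are covered by no Hermitian curve and by no Fermat curve. The bound says
nothing about the smallest curve of either family. Using the Cartier
operator, we show that these two curves are not covered by any Hermitian
curve either.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A non-singular, projective, geometrically irreducible curve of genus $g$
over $\F_{Q^2}$ is maximal if it has $Q^2+1+2gQ$ rational points. The
basic example is the Hermitian curve $\cH_Q$, the plane curve
\begin{equation}\label{herm}
X_0^{Q+1}+X_1^{Q+1}+X_2^{Q+1}=0\, .
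\end{equation}
We say that a curve $\cY$ is covered by $\cX$, or is a subcover of
$\cX$, if there is a non-constant morphism $\cX\to\cY$ over the
algebraic closure. Maximality passes to $\cY$ when the morphism is
defined over $\F_{Q^2}$ \cite[Prop. 6]{lachaud}, and a great many
maximal curves have been obtained from $\cH_Q$ in this way.

Giulietti and Korchm\'aros \cite{gk} found the first maximal curves
which do not arise so. Further ones were recently given by Ma and Wang
\cite{mw} and by Beelen, Montanucci and Niemann \cite{bmn}; see also
\cite{large} for the classification in large genus. In these examples
the genus exceeds $Q$. For smaller genera the usual test, which compares
the Riemann--Hurwitz formula with the numbers of rational points, leaves
a long range of possible degrees for a covering.

Two classical families lie in this lower range. The Suzuki curve
$\cS_q$, where $q=2q_0^2$ and $q_0\ge2$ is a power of $2$, is the
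non-singular model of
\begin{equation}\label{suz}
y^q+y=x^{q_0}(x^q+x)\, .
\end{equation}
The Ree curve $\cR_q$, where $q=3q_0^2$ and $q_0\ge1$ is a power of $3$,
is the non-singular model of
\begin{equation}\label{ree}
y^q-y=x^{q_0}(x^q-x)\, ,\qquad z^q-z=x^{q_0}(y^q-y)\, .
\end{equation}
Their genera are $q_0(q-1)$ and $\frac32q_0(q-1)(q+q_0+1)$, and they are
maximal over $\F_{q^4}$ and $\F_{q^6}$ respectively; see \cite{hs},
\cite{ped}. Their quotients, studied in \cite{gkt} and \cite{co}, are
another large source of maximal curves. This raises the problem of
deciding how far the two sources overlap, that is, which subcovers of
$\cS_q$ and $\cR_q$ are also subcovers of a Hermitian curve. The closest
published results that we know concern Galois coverings. Montanucci and
Zini \cite{mz} proved that $\cS_8$ is not a quotient of $\cH_{64}$ and
that $\cR_3$ is not a quotient of $\cH_{27}$; the latter fact goes back
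to Rains and Zieve. The analogous question for Skabelund's cyclic covers
\cite{ska} of $\cS_q$ and $\cR_q$ is treated in \cite{gmqz}.

Here we allow arbitrary coverings, and we replace $\cH_Q$ by an
arbitrary non-singular plane curve. Put
\begin{equation}\label{defN}
N:=\begin{cases}
q+2q_0+1 & \text{for $\cS_q$,}\\
q^2+3qq_0+2q+3q_0 & \text{for $\cR_q$.}
\end{cases}
\end{equation}
In Section \ref{s3} we prove that {\em no subcover of $\cS_q$ or $\cR_q$
of genus at least $1+9N/4$ is covered by a non-singular plane curve};
see Theorem \ref{thm3.1}. This applies to every quotient of $\cS_q$ by a
group of order at most $q_0/4$, and to every quotient of $\cR_q$ by a
group of order at most $q_0/3$; see Corollary \ref{cor3.1}. We do not
decide the problem for subcovers of smaller genus.

The theorem is deduced from a criterion valid in every characteristic,
Theorem \ref{thm2.1}, which concerns curves defined by equations of low
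degree. A fibre of $\cX\to\cY$ is encoded by a norm form. If a plane
curve covers $\cY$, we lift this form to the plane, and we show that the
lift still splits into linear factors and that some of these factors
still correspond to points of $\cX$. This contradicts the rationality of
the plane.

The curves $\cS_8$ and $\cR_3$ have genus below our bound. Section
\ref{s4} shows by a different argument that no Hermitian curve covers
either of them. This removes the Galois hypothesis from the results of
\cite{mz}. Altogether, no Hermitian curve covers any Suzuki or Ree curve
(Corollary \ref{cor4.1}).

Lemma \ref{lemma2.1} is an instance of the vector bundle method of
Lazarsfeld and Reider \cite{laz}; see \cite{gr} and \cite{serrano} for
earlier results on extending pencils from a curve to a surface. We
include a proof which works in every characteristic. The functions used
in Section \ref{s3} are due to Hansen and Stichtenoth \cite{hs} and to
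Pedersen \cite{ped}, and their relations were studied systematically by
Eid and Duursma \cite{ed}. For the Cartier operator we refer to
\cite{serre} and \cite{sv}.

\section{Lifting functions from a plane curve}\label{s2}

Let $K$ be an algebraically closed field, and let $\cC\subset\P^2$ be a
non-singular curve of degree $n\ge3$ over $K$. Valuations are always
trivial on $K$. For a polynomial $G$ over a valued field, $v(G)$ denotes
the least valuation of its coefficients. By Gauss's lemma,
$v(GG')=v(G)+v(G')$.

The aim of this section is Theorem \ref{thm2.1}. We begin by showing
that a moving divisor of small degree on $\cC$ lies on a curve of small
degree.

\begin{lemma}\label{lemma2.1}
Let $\Delta$ be the pole divisor of a function $h\in K(\cC)$, and
suppose that $\delta:=\deg\Delta<2n^2/9$. Then there is a form $b\neq0$
of degree $\ell<n/3$ whose divisor on $\cC$ contains $\Delta$.
\end{lemma}

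\begin{proof}
The sections $1$ and $h$ generate $\cO_\cC(\Delta)$. The kernel $\cE$ of
the resulting surjection $\cO_{\P^2}^{\,2}\to\cO_\cC(\Delta)$ is locally
free of rank two, with $c_1(\cE)=-n$ and $c_2(\cE)=\delta$. For
$t=\lfloor n/2\rfloor-1$ we have
$$
\chi(\cE(t))=(t+1)(t+2)-\Big(\delta+tn-\frac{n(n-3)}2\Big)
=\lfloor n^2/4\rfloor-\delta>0\, .
$$
The space $H^2(\cE(t))$ is dual to $H^0(\cE(n-t-3))$, and $n-t-3\le t$.
Hence $H^0(\cE(t))\neq0$.

Let $\ell<n/2$ be the least integer for which $\cE(\ell)$ has a non-zero
section. By minimality this section has finitely many zeros, so that
$$
0\le c_2(\cE(\ell))=\delta-\ell(n-\ell)\, .
$$
Thus $\ell(n-\ell)<2n^2/9$, and $\ell<n/3$. The section is a pair
$(a,b)\neq(0,0)$ of forms of degree $\ell$ with $a+bh=0$ on $\cC$. As
$\ell<n$, we have $b\ne0$. As $bh$ is regular, $\div(b)\ge\Delta$.
\end{proof}

Let $\cO$ be the local ring of $\P^2$ at the generic point of $\cC$. In
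the situation of the lemma, let $1\le j\le3$ and $f\in L(j\Delta)$. Then
$b^jf$ is a section of $\cO_\cC(j\ell)$. It is the restriction of a form
$a$ of degree $j\ell$, which is unique because $j\ell<n$. We call
$a/b^j\in\cO$ the {\em $j$-lift} of $f$. Lifting is $K$-linear. By
uniqueness, the product of the $j$-lift of $f$ and the $j'$-lift of $f'$
is the $(j+j')$-lift of $ff'$, provided that $j+j'\le3$.

Relations of higher degree will be lifted by means of the next lemma.

\begin{lemma}\label{lemma2.2}
Let $h_0=1,h_1,\dots,h_s$ be quotients of forms of degree $\ell\le n/2$
with a common denominator. Let $\delta$ be the degree of the least
divisor $\Delta$ on $\cC$ such that $h_i|_\cC\in L(\Delta)$ for all $i$.
Let $e,m\ge1$. Suppose that a non-zero $\nu\in K(\P^2)$ vanishes to
order at least $m$ along $\cC$, and that
$$
v(\nu)\ge e\min_i v(h_i)
$$
for every valuation $v$ of $K(\P^2)$. Then $e\delta\ge mn^2$.
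\end{lemma}

\begin{proof}
Blow up points of $\P^2$ until $(h_0:\dots:h_s)$ becomes a morphism. On
the new surface let $M$ be the least divisor with $\div(h_i)+M\ge0$ for
all $h_i\ne0$. It is the pull-back of a hyperplane, and so it is nef.
Let $C$ be the strict transform of $\cC$. It is not a component of $M$,
and $M\cdot C=\delta$. If $H$ is the class of a line and the $E_j$ are
the total transforms of the exceptional curves, then
$$
M\sim kH-\sum\mu_jE_j\, ,\qquad C\sim nH-\sum\epsilon_jE_j\, .
$$
Here $k\le\ell$, and $\epsilon_j\in\{0,1\}$ since $\cC$ is non-singular.
Therefore
\begin{equation}\label{eq2.1}
\delta=kn-\sum\epsilon_j\mu_j\ge kn-\sum\mu_j^2=k(n-k)+M^2\, .
\end{equation}
By hypothesis $\div(\nu)+eM-mC$ is effective. Put $\eta=m/e$.
Intersecting with $H$ and with $M$ gives $k\ge\eta n$ and
$M^2\ge\eta\delta$. Since $k\le n/2$, we get $\eta\le1/2$ and
$k(n-k)\ge\eta(1-\eta)n^2$. Now (\ref{eq2.1}) yields
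$(1-\eta)\delta\ge\eta(1-\eta)n^2$, as required.
\end{proof}

Let $\cO^{\rm sh}$ be a strict henselization of $\cO$. It is a discrete
valuation ring, unramified over $\cO$, whose residue field is a
separable closure $K(\cC)^{\rm sep}$. We view it inside a separable
closure of $K(\P^2)$. For a vector $a=(a_1,\dots,a_r)$, put
$$
L_a(U):=U_0+a_1U_1+\dots+a_rU_r\, .
$$

\begin{proposition}\label{prop2.1}
Let $a^{(1)},\dots,a^{(m)}$ be distinct vectors over $K(\cC)^{\rm sep}$
such that $\Phi:=\prod_iL_{a^{(i)}}$ has its coefficients in $K(\cC)$.
Let $\delta$ be the degree of $\Delta:=-\sum_{P\in\cC}v_P(\Phi)P$, and
let $e\ge1$. Suppose that
\begin{equation}\label{eq2.2}
9\delta<2n^2\qquad\text{and}\qquad e\delta<mn^2\, .
\end{equation}
Then there are vectors $p^{(1)},\dots,p^{(m)}$ over $\cO^{\rm sh}$ with
the following properties.
\begin{enumerate}
\item[\rm(1)] The reduction of $p^{(i)}$ is $a^{(i)}$.
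\item[\rm(2)] The absolute Galois group of $K(\P^2)$ permutes the
$p^{(i)}$.
\item[\rm(3)] If a polynomial $R$ over $K$ of degree at most $e$
vanishes at every $a^{(i)}$, then it vanishes at some $p^{(i)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
One coefficient of $\Phi$ equals $1$. So $\Delta$ is effective, and it
is the pole divisor of a general linear combination of the coefficients.
Lemma \ref{lemma2.1} applies. Let $\tilde\Phi$ be obtained by taking the
$1$-lift of each coefficient of $\Phi$. We first show that $\tilde\Phi$
is a product of linear forms.

Write $L_i=L_{a^{(i)}}$, $\Pi_i=\Phi/L_i$ and
$\Phi_j=\partial\Phi/\partial U_j$. With a second set of variables $V$,
put $W(U,V)=\sum_i\Pi_i(U)\Pi_i(V)$. By symmetry, $W$ has its
coefficients in $K(\cC)$. Modulo $L_i(U)$ we have
$$
W\equiv\Pi_i(U)\Pi_i(V)\, ,\quad
\sum_jV_j\Phi_j(U)\equiv\Pi_i(U)L_i(V)\, ,\quad
\Phi_0(U)\equiv\Pi_i(U)\, .
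$$
As the $L_i$ are pairwise non-proportional, there is a polynomial $W'$
over $K(\cC)$ such that
\begin{equation}\label{eq2.3}
W(U,V)\sum_{j=0}^rV_j\Phi_j(U)-\Phi_0(U)^2\Phi(V)=\Phi(U)W'(U,V)\, .
\end{equation}
Extend a valuation $v=v_P$ to $K(\cC)^{\rm sep}$. Since $v(L_i)\le0$, we
have $v(\Pi_i)\ge v(\Phi)$, whence $v(W)\ge2v(\Phi)$. The left side of
(\ref{eq2.3}) then has valuation at least $3v(\Phi)$, so that
$v(W')\ge2v(\Phi)$. Thus the coefficients of $W$ and $W'$ lie in
$L(2\Delta)$. Consequently (\ref{eq2.3}) remains true over $\cO$ when
$\Phi$ is replaced by $\tilde\Phi$, and $W,W'$ by their $2$-lifts.

Choose $u\in K^r$ such that the $m$ elements $\sum_ju_ja_j^{(i)}$ are
distinct. By Hensel's lemma the monic polynomial $\tilde\Phi(T,u)$ has
roots $\tau_i\in\cO^{\rm sh}$ which reduce to $-\sum_ju_ja_j^{(i)}$, and
$\tilde\Phi_0(\tau_i,u)$ is a unit. Set
$$
p_j^{(i)}:=\tilde\Phi_j(\tau_i,u)/\tilde\Phi_0(\tau_i,u)\, ,
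\qquad 1\le j\le r\, .
$$
The congruences above give (1); in particular the $p^{(i)}$ are
distinct. Substituting $U=(\tau_i,u)$ in the lifted identity
(\ref{eq2.3}) shows that $L_{p^{(i)}}(V)$ divides $\tilde\Phi(V)$. Hence
$$
\tilde\Phi=\prod_{i=1}^mL_{p^{(i)}}\, ,
$$
and (2) follows.

Let $R$ be as in (3), and put $\nu=\prod_iR(p^{(i)})$. By (2), $\nu$
lies in $K(\P^2)$. By (1), it vanishes to order at least $m$ along
$\cC$. For any valuation $v$ of $K(\P^2)$, extended to the separable
closure, we have $v(R(p^{(i)}))\ge e\,v(L_{p^{(i)}})$, and therefore
$v(\nu)\ge e\,v(\tilde\Phi)$. If $\nu$ were non-zero, Lemma
\ref{lemma2.2} applied to the coefficients of $\tilde\Phi$ would
contradict (\ref{eq2.2}). This proves (3).
\end{proof}

We also need an inequality for the genus of a subcover.

\begin{lemma}\label{lemma2.3}
Let $D$ be an effective divisor of degree $N$ on a curve $\cX$ of genus
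$g$, such that $L(D)$ generates $K(\cX)$. If $\cX\to\cY$ is a separable
covering of degree $m$ and $\cY$ has genus $g'$, then
$$
g-1+N\le m(g'-1+N)\, .
$$
\end{lemma}

\begin{proof}
A general $f\in L(D)$ is non-constant and has $m$ distinct conjugates
over $K(\cY)$. So $K(\cX)$ is the compositum of $K(\cY)$ and $K(f)$.
Castelnuovo's inequality \cite[Thm. 3.11.3]{sti} gives
$g\le mg'+(m-1)(N-1)$, which is the assertion.
\end{proof}

\begin{remark}\label{rem2.1}
Inseparable coverings cause no trouble. A covering $\cC\to\cY$ factors
as a power of the Frobenius morphism followed by a separable covering,
and the Frobenius twists of $\cC$ are again non-singular plane curves. A
covering $\cX\to\cY$ factors as a separable covering $\cX\to\cY_1$
followed by a power of the Frobenius morphism. Then $\cY_1$ is a twist
of $\cY$. It has the same genus, and it is covered by a twist of $\cC$
whenever $\cY$ is covered by $\cC$.
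\end{remark}

\begin{theorem}\label{thm2.1}
Let $D$ be an effective divisor of degree $N$ on a curve $\cX$ of genus
$g$, and let $f_1,\dots,f_r\in L(D)$ generate $K(\cX)$. Suppose that the
affine curve $\cX_0\subset\mathbf A^r$ with generic point
$(f_1,\dots,f_r)$ is the zero set of polynomials of degree at most $e$,
where
\begin{equation}\label{eq2.4}
3eN\le4(g-1+N)\, .
\end{equation}
Then every curve which is covered both by $\cX$ and by a non-singular
plane curve has genus less than $1+9N/4$.
\end{theorem}

\begin{proof}
Suppose that $\pi:\cX\to\cY$ and $\varphi:\cC\to\cY$ are coverings of
degrees $m$ and $d$, and that $\cY$ has genus $g'\ge1+9N/4$. By Remark
\ref{rem2.1} we may take both to be separable. We have
$g'-1+N\le\frac32(g'-1)$. So (\ref{eq2.4}) and Lemma \ref{lemma2.3} give
the second of the inequalities
\begin{equation}\label{eq2.5}
9N\le2(2g'-2)\, ,\qquad eN\le m(2g'-2)\, .
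\end{equation}

View $K(\cY)$ as a subfield of $K(\cC)$. Let $\sigma_1,\dots,\sigma_m$
be the $K(\cY)$-embeddings of $K(\cX)$ in $K(\cC)^{\rm sep}$, and put
$a^{(i)}=(\sigma_if_1,\dots,\sigma_if_r)$. These vectors are distinct,
and $\Phi=\prod_iL_{a^{(i)}}$ is the norm of $U_0+\sum_jU_jf_j$ from
$K(\cX)$ to $K(\cY)$. Its values on $K^{r+1}$, and hence its
coefficients, lie in $L(\pi_*D)$. Thus $\delta\le dN$ in the notation of
Proposition \ref{prop2.1}. By the Riemann--Hurwitz formula,
$d(2g'-2)\le n(n-3)<n^2$. Together with (\ref{eq2.5}) this gives
(\ref{eq2.2}). Let $p^{(1)},\dots,p^{(m)}$ be the vectors provided by
the proposition.

The polynomials of degree at most $e$ vanishing on $\cX_0$ form a vector
space over $K$. By property (3), it is the union of the $m$ subspaces
$\{R:R(p^{(i)})=0\}$. As $K$ is infinite, it equals one of them.
Therefore the set $I=\{i:p^{(i)}\in\cX_0\}$ is not empty. For $i\in I$
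we get a homomorphism $K[\cX_0]\to\cO^{\rm sh}$ whose reduction is the
injective map $\sigma_i$. It sends non-zero elements to units, so it
extends to $K(\cX)$. In this way $p^{(i)}$ is a point of
$\cX(\cO^{\rm sh})$, and the reduction of $\pi(p^{(i)})$ is the point
$\varphi\in\cY(K(\cC))$.

Let $\iota:\cY\to J$ be an embedding in the Jacobian, and consider
$$
\xi:=\sum_{i\in I}\iota(\pi(p^{(i)}))\in J(\cO^{\rm sh})\, .
$$
By property (2), $\xi$ is defined over $K(\P^2)$. A rational map from
$\P^2$ to an abelian variety is constant, so $\xi\in J(K)$. On the other
hand, the reduction of $\xi$ is $|I|$ times the non-constant morphism
$\iota\circ\varphi$. Multiplication by $|I|$ on $J$ is finite, and we
have a contradiction.
\end{proof}

\section{Subcovers of the Suzuki and Ree curves}\label{s3}

From now on $K$ is an algebraically closed field containing $\F_q$, and
$N$ is given by (\ref{defN}).

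\begin{theorem}\label{thm3.1}
Let $\cX$ be $\cS_q$ or $\cR_q$. A subcover of $\cX$ of genus at least
$1+9N/4$ is not covered by any non-singular plane curve.
\end{theorem}

Two lemmas supply the equations needed for Theorem \ref{thm2.1}. On both
curves the function $x$ has a single pole $P_\infty$ and is unramified
elsewhere; see \cite{hs}, \cite{ped}. In particular
$\div(dx)=(2g-2)P_\infty$. All functions below are regular outside
$P_\infty$, and pole orders refer to that point.

\begin{lemma}\label{lemma3.1}
On $\cS_q$ put $z=x^{2q_0+1}+y^{2q_0}$ and $w=y^2+xz$. The functions
$x,y,z,w$ have pole orders $q$, $q+q_0$, $q+2q_0$ and $N$. The affine
curve with generic point $(x,y,z,w)$ is the set of solutions of
\begin{equation}\label{eq3.1}
w=y^2+xz\, ,\qquad z^{q_0}=x^{q_0+1}+y\, ,\qquad w^{q_0}=x^{q_0}y+z\, .
\end{equation}
\end{lemma}

\begin{proof}
When $z=x^{2q_0+1}+y^{2q_0}$, the second equation is equivalent to
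(\ref{suz}). The first two equations give
$w^{q_0}=x^{q_0}y+x^{2q_0+1}+y^{2q_0}$. So in their presence the third
is equivalent to $z=x^{2q_0+1}+y^{2q_0}$. This proves the last
assertion. The pole orders of $x$ and $y$ are read off from (\ref{suz}),
and those of $z$ and $w$ from (\ref{eq3.1}).
\end{proof}

\begin{lemma}\label{lemma3.2}
On $\cR_q$ put
\begin{gather}
w_1=x^{3q_0+1}-y^{3q_0}\, ,\qquad w_2=xy^{3q_0}-z^{3q_0}\, ,
\label{eq3.2}\\
w_3=y^3-xw_2-x^2w_1\, ,\quad w_4=y^2-xz\, ,\quad
w_5=z^3+w_1w_2-xw_1^2\, .\label{eq3.3}
\end{gather}
The functions $x,y,z,w_1,\dots,w_5$ lie in $L(NP_\infty)$. The affine
curve having them as its generic point is the set of solutions of
(\ref{eq3.3}) together with
\begin{gather}
w_1^{q_0}=x^{q_0+1}-y\, ,\qquad w_2^{q_0}=x^{q_0}y-z\, ,\label{eq3.4}\\
w_3^{q_0}=x^{q_0}z-w_1\, ,\qquad
w_5^{q_0}=x^{q_0}w_4+yz-xw_1-w_2\, .\label{eq3.5}
\end{gather}
\end{lemma}

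\begin{proof}
When (\ref{eq3.2}) holds, (\ref{eq3.4}) is equivalent to (\ref{ree}).
Raising (\ref{eq3.3}) to the power $q_0$ and substituting (\ref{eq3.4}),
we find
$$
w_3^{q_0}=x^{q_0}z+y^{3q_0}-x^{3q_0+1}\, ,\qquad
w_5^{q_0}=x^{q_0}w_4+yz+z^{3q_0}-x^{3q_0+2}\, .
$$
So in the presence of (\ref{eq3.3}) and (\ref{eq3.4}), the equations
(\ref{eq3.5}) are equivalent to (\ref{eq3.2}). This proves the second
assertion.

By (\ref{ree}), the pole orders of $x,y,z$ are $q^2$, $q^2+qq_0$ and
$q^2+2qq_0$. By (\ref{eq3.4}) and (\ref{eq3.5}), that of $w_i$ is
$q^2+3qq_0+(i-1)q$ for $i=1,2,3$. From (\ref{eq3.2}) we obtain
\begin{equation}\label{eq3.6}
w_4^{3q_0}=x^{3q_0}(w_2-xw_1)+w_1^2\, ,
\end{equation}
so the pole order of $w_4$ is at most $q^2+2qq_0+q$. The last equation
in (\ref{eq3.5}) then bounds the pole order of $w_5$ by $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
For $\cS_q$ we have $2g-2=(2q_0-2)N$, and for $\cR_q$ we have
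$2g-2=(3q_0-2)(N+1)$. Hence
\begin{equation}\label{eq3.7}
g-1+N=q_0N\quad\text{for $\cS_q$,}\qquad
g-1+N\ge\tfrac32q_0N\quad\text{for $\cR_q$.}
\end{equation}
For $\cS_8$ and $\cR_3$ the genus is less than $1+9N/4$, and there is
nothing to prove. Otherwise $q_0\ge3$. The equations in the two lemmas
then have degree at most $e=q_0+1$, and $3e\le4q_0$. So (\ref{eq2.4})
holds and Theorem \ref{thm2.1} applies.
\end{proof}

\begin{corollary}\label{cor3.1}
Suppose that $\cY$ admits a covering by $\cS_q$ of degree at most
$q_0/4$, or by $\cR_q$ of degree at most $q_0/3$. Then no curve which
covers $\cY$ is covered by a non-singular plane curve. In particular,
$\cY$ is covered by no Hermitian curve and by no Fermat curve.
\end{corollary}

\begin{proof}
By Remark \ref{rem2.1} we may assume the covering to be separable. Lemma
\ref{lemma2.3} and (\ref{eq3.7}) show that $\cY$ has genus at least
$1+3N$, and Theorem \ref{thm3.1} applies.
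\end{proof}

\begin{remark}\label{rem3.1}
(i) For $q_0\ge3$ the corollary includes $\cS_q$ and $\cR_q$ themselves,
and hence also the curves of \cite{ska}.

(ii) Let $q_0\ge4$ and $Q=q^2$. The translations $y\mapsto y+c$ of
$\cS_q$, with $c\in\F_q$, contain a subgroup of order $q_0/4$. The
quotient is maximal over $\F_{Q^2}$, has genus at most $4\sqrt Q$, and
is covered by no Hermitian curve.
\end{remark}

\section{On the smallest Suzuki and Ree curves}\label{s4}

For $\cS_8$ and $\cR_3$ the degree bound in Lemma \ref{lemma2.1} is not
available. On a Hermitian curve, however, exact differentials provide
another way of lifting functions to the plane.

\begin{theorem}\label{thm4.1}
Neither $\cS_8$ nor $\cR_3$ is covered by a Hermitian curve.
\end{theorem}

Let $Q$ be any power of the characteristic $p$, and put $n=Q+1$. Since
$\cH_Q$ is defined over $\F_p$, it suffices by Remark \ref{rem2.1} to
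exclude separable coverings. Write $\cH_Q$ as $F:=1+u^n+v^n=0$, and put
$\omega_0=du/v^Q$. Every regular differential is $G\omega_0$ for a
unique polynomial $G(u,v)$ of degree at most $Q-2$. We denote the
Cartier operator by $\Car$; its kernel consists of the exact
differentials. The following description is known (cf. \cite{pw}).

\begin{lemma}\label{lemma4.1}
A regular differential $G\omega_0$ on $\cH_Q$ is exact if and only if
every monomial $u^iv^j$ of $G$ satisfies $\bar\imath+\bar\jmath\le p-2$,
where the bar denotes the least non-negative residue modulo $p$.
\end{lemma}

\begin{proof}
The formula of \cite{sv} reads
$$
\Car(G\omega_0)=
\big(\partial_u^{p-1}\partial_v^{p-1}(F^{p-1}G)\big)^{1/p}\omega_0\, .
$$
The monomials occurring in $F^{p-1}$ are the $u^{an}v^{bn}$ with
$a+b\le p-1$. The derivative retains precisely the monomials with both
exponents congruent to $-1$ modulo $p$. As $n\equiv1\pmod p$, the image
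of $u^iv^j\omega_0$ is zero if $\bar\imath+\bar\jmath\le p-2$, and it is
a single non-zero term otherwise. Since $i,j<n$, that term determines
$(i,j)$. So no cancellation occurs.
\end{proof}

In characteristic two we need a refinement. For a curve $\cX$, let $B$
be the sheaf of locally exact differentials. The exact sequence
$0\to\cO_\cX\to\cO_\cX\to B\to0$, whose maps are squaring and $d$, gives
a bijection
$$
\partial:H^0(\cX,B)\to\ker\big(\Fr\,|\,H^1(\cX,\cO_\cX)\big)\, .
$$
It is additive, commutes with pull-back, and satisfies
$\partial(c^2\omega)=c\,\partial\omega$ for $c\in K$. Under Serre
duality $\Fr$ is the transpose of $\Car$ \cite{serre}. Hence
$\ker\Fr=(\im\Car)^\perp$ and $\im\Fr=(\ker\Car)^\perp$, where $\Car$
acts on regular differentials.

\begin{lemma}\label{lemma4.2}
Let $\varphi:\cH_Q\to\cS_8$ be a separable covering, and let
$h\in L(13P_\infty)$. Then $\varphi^*(h^2dx)=a^2\omega_0$, where $a$ is
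a polynomial of degree at most $k:=Q/2-1$ containing no monomial
$u^iv^j$ with both $i$ and $j$ odd.
\end{lemma}

\begin{proof}
Comparing genera gives $Q\ge8$, so $k$ is odd. The semigroup generated
by $8,10,12,13$ has $14$ gaps. By Lemma \ref{lemma3.1} it is therefore
the Weierstrass semigroup at $P_\infty$, and $1,x,y,z,w$ is a basis of
$L(13P_\infty)$. The exact regular differentials of $\cS_8$ are the
$h^2dx$ with $h$ in this space. From (\ref{eq3.1}) and $z=x^5+y^4$ we
get
$$
dz=x^4dx\, ,\quad dw=y^4dx\, ,\quad d(xw)=z^4dx\, ,\quad d(zw)=w^4dx\, .
$$
So $\Car$ maps the regular differentials $x\,dx$, $z\,dx$, $w\,dx$,
$xw\,dx$, $zw\,dx$ to $dx$, $x^2dx$, $y^2dx$, $z^2dx$, $w^2dx$; compare
\cite{fgmpw}. Thus $\ker\Car\subseteq\im\Car$ on $\cS_8$, and dually
$\ker\Fr\subseteq\im\Fr$.

By Lemma \ref{lemma4.1}, $\varphi^*(h^2dx)=a^2\omega_0$ with
$\deg a\le k$. By the previous paragraph, $a$ belongs to the vector
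space $A$ of polynomials of degree at most $k$ for which
$\partial(a^2\omega_0)\in\im\Fr$. The group $\mu_n\times\mu_n$ acts on
$\cH_Q$ by scaling $u$ and $v$, and $u^iv^j\omega_0$ has character
$(i+1,j+1)$. The space $A$ is stable under this group, so it is spanned
by monomials.

Let $u^iv^j\in A$. The class $\partial(u^{2i}v^{2j}\omega_0)$ is a
non-zero eigenvector, and twice its character is $(2i+1,2j+1)$ modulo
$n$. The only monomial differential with the opposite character is
$u^{k-i}v^{k-j}\omega_0$. So the two pair non-trivially. As the class
lies in $(\ker\Car)^\perp$, this differential is not exact. Hence $k-i$
and $k-j$ are not both even, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1} for $\cS_8$]
Let $\varphi:\cH_Q\to\cS_8$ be a separable covering. Apply Lemma
\ref{lemma4.2} to $1,x,y,z,w$ and homogenize. We obtain forms
$T,X,Y,Z,W$ of degree $k$ in $X_0,X_1,X_2$, each of the shape
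$\sum_iX_ig_i^2$, such that
$$
(T:X:Y:Z:W)=(1:x:y:z:w)\quad\text{on $\cH_Q$.}
$$
As $2k<n$, the relation $Y^2+XZ+TW=0$ holds identically. Put
\begin{align*}
A_1&=YT^2+X^3+TZ^2\, , & A_2&=ZT^2+YX^2+TW^2\, ,\\
A_3&=WT^2+YZ^2+XW^2\, , & A_4&=WX^2+Z^3+YW^2\, .
\end{align*}
The quadratic relation gives the identities
\begin{equation}\label{eq4.1}
TA_3=YA_1+XA_2\, ,\qquad TA_4=ZA_1+YA_2\, .
\end{equation}
By (\ref{eq3.1}), $A_1$ and $A_2$ vanish on $\cH_Q$, and then so do
$A_3$ and $A_4$. Write $A_j=FB_j$, where now $F=X_0^n+X_1^n+X_2^n$.

\begin{claim}
$B_j=c_j^2$ for a form $c_j$ of degree $Q/4-2$.
\end{claim}

The degree $3k-n=Q/2-4$ of $B_j$ is even, so that
$$
B_j=c_j^2+X_1X_2\gamma_0^2+X_0X_2\gamma_1^2+X_0X_1\gamma_2^2
$$
for suitable forms $c_j,\gamma_i$. The monomials of $FB_j$ with three
odd exponents add up to $X_0X_1X_2(\sum_iX_i^{Q/2}\gamma_i)^2$. But
$A_j$ has no such monomial, because each of its terms is a square times
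one of $T,X,Y,Z,W$. Hence $\sum_iX_i^{Q/2}\gamma_i=0$. Since
$\deg\gamma_i<Q/2$, every $\gamma_i$ is zero.

\begin{claim}
There are no rational functions on $\P^2$ which restrict to $x,y,z,w$ on
$\cH_Q$ and satisfy (\ref{eq3.1}).
\end{claim}

By Lemma \ref{lemma3.1} they would define a non-constant rational map
from $\P^2$ to a curve of genus $14$, which is impossible.

In particular $c_1$ and $c_2$ are not both zero. Divide (\ref{eq4.1}) by
$FT$, dehomogenize, and restrict to $\cH_Q$. This gives
$$
c_3^2=yc_1^2+xc_2^2\, ,\qquad c_4^2=zc_1^2+yc_2^2\, .
$$
Differentiating the first equation and using $dy=x^2dx\ne0$, we get
$c_2=xc_1$ on $\cH_Q$. As $\deg c_j<n$, it follows that $c_1$ does not
vanish identically on $\cH_Q$. The second equation becomes
$c_4^2=(z+x^2y)c_1^2=w^2c_1^2$, so $c_4=wc_1$. Hence the divisor of the
form $c_1$ contains the pole divisor $\varphi^*(13P_\infty)$ of $w$.
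Therefore $c_1x,c_1y,c_1z,c_1w$ are restrictions of forms of degree
$Q/4-2$. The equations (\ref{eq3.1}) have degree at most $3$, and
$3(Q/4-2)<n$. So the quotients of these four forms by $c_1$ satisfy
(\ref{eq3.1}) identically. This contradicts Claim 2.
\end{proof}

We turn to characteristic three. Here we use the pairing
$\langle df,\omega\rangle=\Car(f\omega)$ on exact differentials (cf.
\cite{ray}). It does not depend on the choice of the primitive $f$, and
it commutes with separable pull-back. If $s$ is a separating variable,
every exact differential is $(\alpha^3+s\beta^3)ds$ for unique functions
$\alpha,\beta$. Taking $f=\alpha^3s-\beta^3s^2$ we find
\begin{equation}\label{eq4.2}
\big\langle(\alpha^3+s\beta^3)ds,\,(\alpha'^3+s\beta'^3)ds\big\rangle
=(\alpha\beta'-\beta\alpha')\,ds\, .
\end{equation}

\begin{lemma}\label{lemma4.3}
Let $p=3$, and let $\omega_1,\dots,\omega_4$ be exact regular
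differentials on $\cH_Q$. Then
$\langle\omega_i,\omega_j\rangle=G_{ij}\omega_0$ with polynomials
$G_{ij}$ of degree at most $Q-2$, and
$$
G_{12}G_{34}-G_{13}G_{24}+G_{14}G_{23}=0
$$
holds in the polynomial ring $K[u,v]$.
\end{lemma}

\begin{proof}
Put $\rho=Q/3$. By Lemma \ref{lemma4.1},
$\omega_i=(g_{i0}^3+ug_{i1}^3+vg_{i2}^3)\omega_0$ with polynomials
$g_{il}$ of degree at most $\rho-1$. On $\cH_Q$ we have
$v=-(v^{-\rho})^3-u(u^\rho v^{-\rho})^3$. Hence
$\omega_i=(\alpha_i^3+u\beta_i^3)du$, where
$$
\alpha_i=v^{-\rho}(g_{i0}-v^{-\rho}g_{i2})\, ,\qquad
\beta_i=v^{-\rho}(g_{i1}-u^\rho v^{-\rho}g_{i2})\, .
$$
By (\ref{eq4.2}), $\langle\omega_i,\omega_j\rangle=G_{ij}\omega_0$ with
$$
G_{ij}=\det\begin{pmatrix}
g_{i0}&g_{i1}&g_{i2}\\ g_{j0}&g_{j1}&g_{j2}\\ 1&u^\rho&v^\rho
\end{pmatrix}.
$$
This polynomial has degree at most $3\rho-2=Q-2$. The $G_{ij}$ are
values of an alternating form on a three-dimensional space over the
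fraction field of $K[u,v]$, so their Pfaffian vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1} for $\cR_3$]
Let $\varphi:\cH_Q\to\cR_3$ be a separable covering. Consider the
functions $h$ on $\cR_3$ for which $\varphi^*(h\,dx)$ is regular; they
include $L(28P_\infty)$. For such an $h$ write
$\varphi^*(h\,dx)=G_h\omega_0$ with $\deg G_h\le Q-2$, and put
$\tilde h=G_h/G_1\in K(\P^2)$. The map $h\mapsto\tilde h$ is $K$-linear
and injective, and it fixes $1$.

Put $t=yz-xw_1$. By Lemma \ref{lemma3.2} the seven functions $h$ below
lie in $L(27P_\infty)$, and we claim that $h=\alpha^3+x\beta^3$ in each
case.
$$
\begin{array}{c|ccccccc}
h&1&x&x^3-x&w_1&w_2&w_3&w_5\\ \hline
\alpha&1&0&x&-y&-z&-w_1&t-w_2\\
\beta&0&1&-1&x&y&z&w_4
\end{array}
$$
Only the last two columns need a check. By (\ref{eq3.2}) and the cubes
of (\ref{eq3.4}),
$$
y^3=x^4-w_1\, ,\quad z^3=xy^3-w_2\, ,\quad w_1^3=x^6-y^3\, ,\quad
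w_2^3=x^3y^3-z^3\, .
$$
These give $xz^3-w_1^3=w_3$ and
$(t-w_2)^3=x^4(xw_1-w_2)+xw_1^2+w_1w_2+z^3$. Adding $x$ times
(\ref{eq3.6}) to the latter, we get $(t-w_2)^3+xw_4^3=w_5$.

So the differentials $h\,dx$ are exact and regular. Take two columns
$h,h'$, and apply Lemma \ref{lemma4.3} to the pull-backs of $dx$,
$x\,dx$, $h\,dx$, $h'dx$. In view of (\ref{eq4.2}), we obtain
\begin{equation}\label{eq4.3}
\widetilde{(\alpha\beta'-\beta\alpha')}
=\tilde\alpha\tilde\beta'-\tilde\beta\tilde\alpha'\, .
\end{equation}
For $h=x^3-x$ and $h'=w_1,w_2,w_3$, equations (\ref{eq3.4}) and
(\ref{eq3.5}) say that $\alpha\beta'-\beta\alpha'=h'$. Hence
$$
\tilde w_1=\tilde x^2-\tilde y\, ,\qquad
\tilde w_2=\tilde x\tilde y-\tilde z\, ,\qquad
\tilde w_3=\tilde x\tilde z-\tilde w_1\, .
$$
For $h=w_1$ and $h'=w_2,w_3,w_5$, the function
$\alpha\beta'-\beta\alpha'$ equals $-w_4$, $-t$, $-w_3$ respectively.
Hence
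$$
\tilde w_4=\tilde y^2-\tilde x\tilde z\, ,\qquad
\tilde t=\tilde y\tilde z-\tilde x\tilde w_1\, ,\qquad
\tilde w_3=\tilde y\tilde w_4+\tilde x(\tilde t-\tilde w_2)\, .
$$
Comparing the two expressions for $\tilde w_3$ yields
$$
\tilde y^3-\tilde y=\tilde x^4-\tilde x^2
$$
in $K(\P^2)$, with $\tilde x$ non-constant. This equation defines a
curve of genus $3$, and no such curve receives a non-constant rational
map from $\P^2$.
\end{proof}

Corollary \ref{cor3.1} and Theorem \ref{thm4.1} together cover every
member of the two families.

\begin{corollary}\label{cor4.1}
There is no non-constant morphism from a Hermitian curve to a Suzuki
curve $\cS_q$, $q\ge8$, or to a Ree curve $\cR_q$, $q\ge3$.
\end{corollary}

\begin{remark}\label{rem4.1}
The arguments of this section use the special shape of (\ref{herm}). We
do not know whether some other non-singular plane curve covers $\cS_8$
or $\cR_3$.
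\end{remark}

\end{document}
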